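\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dB}{\dot{B}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[A short proof of non-uniqueness for steady planar flows]
{A short proof of non-uniqueness of $L^2$ solutions to the stationary
Navier--Stokes equations on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one pointwise convolution estimate and one first-order linear ODE,
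we reprove Fujii's theorem that small solutions of the forced stationary
Navier--Stokes equations on $\R^2$ need not be unique in $L^2(\R^2)$,
or in $\dB^0_{2,q}(\R^2)$ for any $q>1$.
\end{abstract}
\maketitle

\section{Introduction}
We study steady incompressible flows on $\R^n$, governed by
\begin{equation}\label{eq:sNS}
    -\Delta u+\PP\div(u\otimes u)=f,\qquad \div u=0.
\end{equation}
Here $u$ is the velocity, $f$ is a divergence-free force, and $\PP$ is the
Fourier multiplier with symbol ${\rm Id}-\xi\otimes\xi/|\xi|^2$.
When $u\in L^2$, the tensor $u\otimes u$ has a bounded Fourier transform, and
\eqref{eq:sNS} is understood as an identity of tempered distributions.
Our purpose is to give a short proof that, for $n=2$, the force does not
determine a small $L^2$ solution.

We begin with some background.
For $n\geq3$, small solutions exist and are unique in the critical space
$L^n(\R^n)$ by Chen \cite{Che}, and in $\dB^{n/p-1}_{p,q}(\R^n)$ with $p<n$ by
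Kaneko--Kozono--Shimizu \cite{KKS}.
Fujii \cite{Fuj-a} showed that uniqueness is lost when $p>n$, or $p=n$ and $q>2$.
On the plane, the Stokes paradox obstructs the perturbation theory, although small
solutions can be obtained under discrete symmetries; see Yamazaki \cite{Yam} and
Guillod \cite{Gui}.
On the two-dimensional torus, nonzero unforced solutions in spaces larger than
$L^2$ were found in \cite{LR,ABGN,CH}.
The question for $L^2(\R^2)=\dB^0_{2,2}(\R^2)$ was settled by Fujii \cite{Fuj-b}.
He observed that small solutions are unique in $\dB^0_{2,1}(\R^2)$, and established
the following theorem, which is the one we reprove.

\begin{thm}\label{thm:main}
Let $n=2$. For every $1<q\leq\infty$ and $\varepsilon>0$, there are a
divergence-free $f\in\dB^{-2}_{2,q}(\R^2)$ and two different solutions
$u^+,u^-\in\dB^0_{2,q}(\R^2)\cap L^2(\R^2)$ of \eqref{eq:sNS} such that
\[
    \n{u^+}_{\dB^0_{2,q}}+\n{u^-}_{\dB^0_{2,q}}+\n{f}_{\dB^{-2}_{2,q}}<\varepsilon.
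\]
\end{thm}

Let us describe the argument and its sources.
As in \cite{Fuj-b}, we use Golovkin's ansatz $u^\pm=v\pm w$ from \cite{Gol}.
The two fields have the same force exactly when $w$ solves the Oseen equations
\begin{equation}\label{eq:Oseen}
    -\Delta w+\PP\div(v\otimes w+w\otimes v)=0,\qquad \div w=0.
\end{equation}
We also take from \cite{Fuj-b} the idea of perturbing a model in which $v$ and $w$
have angular frequencies $4$ and $2$, together with the resulting symmetries and
the size $(N+|j|)^{-1}$ of the $j$th dyadic piece, where $N$ is large.

The difference is that we work with pointwise bounds in physical space.
Let $t=\log|x|$ and $m=(N^2+t^2)^{-1/2}$.
We choose an explicit $v=O(m/|x|)$ and look for
\[
    w=a(t)W+g,\qquad W=\frac{x\cos2\theta}{|x|^2},\qquad g=O(m^2/|x|).
\]
By Lemma \ref{lemm:conv}, the Stokes flow driven by $v\otimes w+w\otimes v$ is,
up to $O(m^2/|x|)$, the field $W$ multiplied by a component of the total stress
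in the disc of radius $|x|$.
Equating this factor with $a$ gives a linear ODE, which we solve explicitly.
The relative effect of $g$ on its solution is of order $\int_\R m^2\,dt=\pi/N$, so
$g$ is obtained by contraction.
The same lemma, applied to the Littlewood--Paley kernels, gives the Besov bounds
for $w$ and for the nonlinear part of the force.
This replaces the Fourier-side H\"older spaces of \cite{Fuj-b}, the analysis of the
bilinear symbol and of its dyadic interactions, the discrete Hardy operator with
the associated right inverses, and the paraproduct estimates.

The splitting into a radial amplitude solving an ODE and a remainder controlled by
a square-Dini condition is modelled on the work of Maz'ya--McOwen \cite{MM} on
scalar elliptic equations.
The terms of order $|x|^{-1}$ in planar Stokes flows, and their cancellation by
symmetry, are discussed in \cite[Chapter 3]{Gui}.
No result of the papers cited above is used in the proof.

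Section \ref{sec:pre} contains the convolution estimate.
We solve \eqref{eq:Oseen} in Section \ref{sec:Oseen} and deduce
Theorem \ref{thm:main} in Section \ref{sec:pf}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We use $\widehat F(\xi)=\mathscr F[F](\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}F(x)\,dx$.
The homogeneous Littlewood--Paley blocks are $\Delta_jF=K_j*F$, where
$K_j=2^{2j}K_0(2^j\cdot)$ and $K_0$ is a real Schwartz function with Fourier
support in an annulus. The norm $\n{F}_{\dB^s_{2,q}}$ is the $\ell^q(\Z)$ norm of
$2^{sj}\n{\Delta_jF}_{L^2}$.

Points of the plane are written as $z=x_1+ix_2=re^{i\theta}$, and $t=\log r$.
A function of $t$ is also regarded as a radial function, and a prime means $d/dt$.
We identify a vector field $u$ with $u_1+iu_2$, and \emph{products such as $vw$ and
$u^2$ are products of complex numbers}.
With $\partial=\frac12(\partial_1-i\partial_2)$, separating the trace of
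$u\otimes u$ gives $\div(u\otimes u)=\partial(u^2)+\frac12\nabla|u|^2$.
Thus, for divergence-free fields in $L^2$, the equations \eqref{eq:sNS} and
\eqref{eq:Oseen} become, respectively,
\begin{equation}\label{eq:complex}
    -\Delta u+\PP\partial(u^2)=f
    \qquad\text{and}\qquad
    \Delta w=2\PP\partial(vw).
\end{equation}

Let $\langle\,\cdot\,\rangle$ denote the mean over $\theta\in[0,2\pi]$.
For $F\in L^1(\R^2)$, put
\[
    M[F](t):=\frac1{2\pi}\int_{|y|<e^t}F(y)\,dy.
\]
This function is absolutely continuous, tends to $0$ as $t\to-\infty$, and satisfies
$M[F]'=\langle r^2F\rangle$ almost everywhere.

Throughout, $N\geq8$, and $C$ denotes constants independent of $N$ and $j$. Set
\[
    m(t):=\frac1{\sqrt{N^2+t^2}},\qquad
    \nu:=\frac{m'}{m}=-\operatorname{Re}\frac1{t+iN},\qquad
    m_j:=\frac1{N+|j|}.
\]
Then $|\nu|,|\nu'|,|\nu''|\leq m\leq1/8$, and
\begin{equation}\label{eq:m-int}
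    \frac1{2\pi}\int_{\R^2}\frac{m^2}{r^2}\,dx=\int_\R m^2\,dt=\frac\pi N.
\end{equation}
Since $|(\log m)'|\leq1/8$, the weight varies slowly:
\begin{equation}\label{eq:slow}
    m(s)\leq e^{|s-t|/8}m(t)\qquad(s,t\in\R).
\end{equation}
In particular, comparison with its value at $r=2^{-j}$ gives
\begin{equation}\label{eq:slow-j}
    m\leq Cm_j\max\{(2^jr)^{1/8},(2^jr)^{-1/8}\}\qquad(j\in\Z).
\end{equation}

\subsection{Elementary lemmas}
The first lemma is the classical formula for the Stokes flow driven by a stress,
written in complex notation.

\begin{lemm}\label{lemm:S}
For $F\in L^1(\R^2;\mathbb C)$, the vector field
\[
    SF:=\frac1{4\pi}\Big(\frac1z*F+\frac z{\bar z^2}*\bar F\Big)
\]
satisfies $\Delta SF=2\PP\partial F$ and $\div SF=0$.
\end{lemm}
\begin{proof}
Let $\zeta=\xi_1+i\xi_2$. The symbol of $\partial$ is $i\bar\zeta/2$, and the
definition of $\PP$ reads
$2\mathscr F[\PP g]=\mathscr F[g]-(\zeta/\bar\zeta)\mathscr F[\bar g]$.
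The two kernels in $S$ are the cases $k=-1$ and $k=3$ of the standard identity
$\mathscr F[e^{ik\theta}/r]=(-i)^{|k|}e^{ik\arg\zeta}/|\zeta|$, $k\in\Z$;
see \cite[Chapter IV, Theorem 4.1]{SW}. Hence
\[
    \mathscr F[SF]
    =-\frac i{2|\zeta|^2}
    \Big(\bar\zeta\,\mathscr F[F]-\frac{\zeta^2}{\bar\zeta}\mathscr F[\bar F]\Big)
    =-\frac{2}{|\zeta|^2}\mathscr F[\PP\partial F],
\]
which is the first claim. It follows that $\div SF$ is harmonic.
Its Fourier transform is locally integrable, so it vanishes.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemm}\label{lemm:conv}
Let $\frac12\leq\alpha\leq\frac32$, and let $K\in C^1(\R^2\setminus\{0\})$ satisfy
$|K|+r|\nabla K|\leq r^{-\alpha}$. If $|F|\leq m^2/r^2$, then
\[
    \big|K*F-2\pi M[F]K\big|\leq Cm^2r^{-\alpha}\qquad\text{on }\R^2\setminus\{0\}.
\]
\end{lemm}
\begin{proof}
Fix $z$ with $|z|=r$, and write $m=m(\log r)$ and $\rho=|y|/r$.
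We have to bound $\int D(y)F(y)\,dy$, where
$D(y)=K(z-y)-K(z)\mathbf 1_{\{\rho<1\}}$.
The hypothesis on $K$, with the mean value theorem in the first case, gives
\[
    |D(y)|\leq C
    \begin{cases}
        r^{-\alpha}\rho & (\rho<1/2),\\
        |z-y|^{-\alpha} & (1/2\leq\rho\leq2),\\
        r^{-\alpha}\rho^{-\alpha} & (\rho>2).
    \end{cases}
\]
By \eqref{eq:slow}, we have $|F(y)|\leq m^2|y|^{-2}\max\{\rho^{1/4},\rho^{-1/4}\}$.
Therefore $\int|DF|\,dy$ is at most
\[
    Cm^2r^{-\alpha}\Big(\int_0^{1/2}\rho^{-1/4}\,d\rho
    +\int_{|y|\leq3}|y|^{-\alpha}\,dy
    +\int_2^\infty\rho^{-\alpha-3/4}\,d\rho\Big)
    \leq Cm^2r^{-\alpha}.\qedhere
\]
\end{proof}

\begin{lemm}\label{lemm:block}
If $|F|\leq m^2/r^2$ and $|M[F]|\leq m$, then $\n{\Delta_jF}_{L^2}\leq C2^jm_j$
for all $j\in\Z$.
\end{lemm}
\begin{proof}
For $\alpha\in\{\frac12,\frac32\}$, we have
$|K_j|+r|\nabla K_j|\leq C2^{2j}(2^jr)^{-\alpha}$, so Lemma \ref{lemm:conv} yields
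$|\Delta_jF|\leq C2^{2j}(2^jr)^{-\alpha}m$.
Take $\alpha=\frac12$ where $2^jr\leq1$ and $\alpha=\frac32$ elsewhere.
By \eqref{eq:slow-j},
\[
    |\Delta_jF|\leq C2^{2j}m_j\min\{(2^jr)^{-5/8},(2^jr)^{-11/8}\},
\]
and the $L^2$ norm of the minimum is $C2^{-j}$.
\end{proof}

\section{Oseen solutions}\label{sec:Oseen}
With $\nabla^\perp=(-\partial_2,\partial_1)$, our background flow is
\begin{equation}\label{eq:v}
    v:=-\nabla^\perp(\nu\sin4\theta)
    =\frac{e^{i\theta}}{r}\big(4\nu\cos4\theta-i\nu'\sin4\theta\big).
\end{equation}
From this formula we read off
\begin{equation}\label{eq:v-prop}
    |v|+r|\nabla v|\leq\frac{Cm}r,\qquad
    v(\bar z)=\overline{v(z)},\qquad v(iz)=iv(z).
\end{equation}
So $v\in L^2$ by \eqref{eq:m-int}. The bounded function $\nu\sin4\theta$ thus lies in
$H^1_{\rm loc}(\R^2)$, and $\div v=0$ on all of $\R^2$.

\begin{lemm}\label{lemm:v}
For all $j\in\Z$, we have $\n{\Delta_jv}_{L^2}\leq Cm_j$.
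\end{lemm}
\begin{proof}
Let $\eta$ be a smooth cutoff, equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$, and
let $\eta_j=\eta(2^j\cdot)$.
Bernstein's inequalities, \eqref{eq:v-prop} and \eqref{eq:slow-j} give
\begin{align*}
    \n{\Delta_jv}_{L^2}
    &\leq C2^j\n{\eta_jv}_{L^1}+C2^{-j}\n{\nabla((1-\eta_j)v)}_{L^2}\\
    &\leq C2^j\int_0^{2^{1-j}}m\,dr
    +C2^{-j}\Big(\int_{2^{-j}}^\infty\frac{m^2}{r^3}\,dr\Big)^{1/2}
    \leq Cm_j.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:Oseen}
For all sufficiently large $N$, there is a nonzero $w\in L^2(\R^2)$ such that
\[
    w=S(vw),\qquad w(iz)=-iw(z),\qquad r|w|+|M[vw]|\leq Cm.
\]
\end{prop}
\begin{proof}
Define
\[
    W:=\frac12\Big(\frac1z+\frac z{\bar z^2}\Big)=\frac{e^{i\theta}\cos2\theta}{r},
    \qquad h:=me^{\nu/4}.
\]
Then $m/2\leq h\leq2m$, and \eqref{eq:v} gives the key identity
\begin{equation}\label{eq:key}
    \langle r^2vW\rangle
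    =\Big\langle\frac{1+e^{4i\theta}}2\big(4\nu\cos4\theta-i\nu'\sin4\theta\big)\Big\rangle
    =\nu+\frac{\nu'}4=\frac{h'}h.
\end{equation}
Let $X$ be the real Banach space of Borel functions
$g:\mathbb C\setminus\{0\}\to\mathbb C$ with finite norm
$\n{g}:=\sup r|g|/m^2$ and with the symmetries
\begin{equation}\label{eq:sym}
    g(\bar z)=\overline{g(z)},\qquad g(iz)=-ig(z).
\end{equation}
For $g\in X$, we set
\[
    a:=h\big(1+M[vg/h]\big),\qquad w:=aW+g,\qquad \Phi(g):=S(vw)-aW.
\]
Thus $w=S(vw)$ if and only if $\Phi(g)=g$.

\smallskip
\noindent\emph{Step 1: the amplitude.}
Since $|vg/h|\leq C\n{g}m^2/r^2$, we obtain from \eqref{eq:m-int} and $m\leq1/N$ that
\begin{equation}\label{eq:aw}
    |a|+r|w|\leq C\Big(1+\frac{\n{g}}N\Big)m.
\end{equation}
In particular $vw\in L^1$. The function $a$ is real, because $vg/h$ takes conjugate
values at $z$ and $\bar z$. By \eqref{eq:key}, for almost every $t$,
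\[
    a'=\frac{h'}ha+\langle r^2vg\rangle=\langle r^2v(aW+g)\rangle=M[vw]'.
\]
Both $a$ and $M[vw]$ are locally absolutely continuous and tend to $0$ as
$t\to-\infty$. Hence
\begin{equation}\label{eq:a=M}
    M[vw]=a.
\end{equation}
As $a/h\to1$ when $t\to-\infty$, this also shows that $w\neq0$ in $L^2$.

\smallskip
\noindent\emph{Step 2: the remainder.}
The kernels $1/z$ and $z/\bar z^2$ satisfy \eqref{eq:sym}, and hence so do $aW$ and $w$.
By \eqref{eq:v-prop}, the product $F=vw$ then satisfies $F(\bar z)=\overline{F(z)}$
and $F(iz)=F(z)$. Changing variables in the convolutions, we see that $SF$, and
therefore $\Phi(g)$, satisfies \eqref{eq:sym}.
Since $a$ is real, \eqref{eq:a=M} gives $M[F]=M[\bar F]=a$, so that
\[
    4\pi\Phi(g)=\Big(\frac1z*F-2\pi M[F]\frac1z\Big)
    +\Big(\frac z{\bar z^2}*\bar F-2\pi M[\bar F]\frac z{\bar z^2}\Big).
\]
Here $|F|\leq C(1+\n{g}/N)m^2/r^2$ by \eqref{eq:v-prop} and \eqref{eq:aw}.
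Lemma \ref{lemm:conv} with $\alpha=1$ now shows that $\Phi$ maps $X$ to itself, with
\begin{equation}\label{eq:Phi}
    \n{\Phi(g)}\leq C_0\Big(1+\frac{\n{g}}N\Big)
\end{equation}
for a constant $C_0$ independent of $N$ and $g$.

The map $\Phi$ is affine. Replacing $g$ by $\lambda g$ in \eqref{eq:Phi}, dividing by
$\lambda$ and letting $\lambda\to\infty$, we find that its linear part has norm at
most $C_0/N$. For $N\geq2C_0$, it is therefore a contraction, and its fixed point
satisfies $\n{g}\leq2C_0$ by \eqref{eq:Phi}.
The corresponding $w$ obeys the stated bounds by \eqref{eq:aw} and \eqref{eq:a=M}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}
Take $v$ from \eqref{eq:v} and $w$ from Proposition \ref{prop:Oseen}, and put
\[
    u^\pm:=v\pm w,\qquad f:=-\Delta v+\PP\partial(v^2+w^2).
\]
By Lemma \ref{lemm:S}, $\div w=0$ and $\Delta w=2\PP\partial(vw)$.
Hence $u^\pm\in L^2$ and $f$ are divergence-free, and
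\[
    -\Delta u^\pm+\PP\partial\big((u^\pm)^2\big)
    =f\pm\big(-\Delta w+2\PP\partial(vw)\big)=f.
\]
In view of \eqref{eq:complex}, both fields solve \eqref{eq:sNS}.
They differ because $w\neq0$.

It remains to estimate the norms.
The functions $vw$ and $v^2+w^2$ are bounded in modulus by $Cm^2/r^2$.
We know that $|M[vw]|\leq Cm$. Moreover $M[v^2+w^2]=0$, since $v^2$ and $w^2$ change
sign under $z\mapsto iz$.
So Lemma \ref{lemm:block} applies to both functions, and Plancherel's theorem gives
\begin{align*}
    \n{\Delta_jw}_{L^2}
    &\leq C2^{-j}\n{\Delta_j(vw)}_{L^2}\leq Cm_j,\\
    2^{-2j}\n{\Delta_j\PP\partial(v^2+w^2)}_{L^2}
    &\leq C2^{-j}\n{\Delta_j(v^2+w^2)}_{L^2}\leq Cm_j.
\end{align*}
Together with Lemma \ref{lemm:v}, this yields
\[
    \n{\Delta_ju^+}_{L^2}+\n{\Delta_ju^-}_{L^2}+2^{-2j}\n{\Delta_jf}_{L^2}
    \leq\frac C{N+|j|}\qquad(j\in\Z).
\]
For $1<q\leq\infty$, the $\ell^q(\Z)$ norm of the right-hand side is at most
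$C_qN^{1/q-1}$, which is less than $\varepsilon$ once $N$ is large. \qed

\end{document}
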